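\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HT}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\ST}[3]{\{#1\}\ #2\ \{#3\}_{sp}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\id}[1]{\mathit{#1}}
\newcommand{\nul}{\kw{null}}
\newcommand{\new}{\kw{new}}
\newcommand{\T}{\kw{true}}
\newcommand{\F}{\kw{false}}
\newcommand{\fail}{\kw{fail}}
\newcommand{\assume}{\kw{assume}\ }
\newcommand{\assert}{\kw{assert}\ }
\newcommand{\block}[1]{\kw{begin\ local}\ #1\ \kw{end}}
\newcommand{\ITE}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3\ \kw{fi}}
\newcommand{\ch}{\mathbin{\Box}}
\newcommand{\MS}[1]{\mathcal{M}[\![#1]\!]}
\newcommand{\pin}{\mathrm{in}}
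\newcommand{\pout}{\mathrm{out}}
\newcommand{\rl}[2]{\par\medskip\noindent\textbf{#1:} #2}

\begin{document}

\begin{frontmatter}
\title{Verification of Open Object-Oriented Programs:\\ Completeness and its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the assertional method is complete for \emph{open} object-oriented programs, which call methods known only through contracts and can be called back by them. The assertions are first-order, and objects can only be compared and dereferenced. The proof system is sound and relatively complete over \emph{every} interpretation of the data, without any assumption of expressiveness, arithmetic or an enumeration of objects. The proof combines a transformation to closed programs with auxiliary assignments that make the past of a computation first-order definable.

The theorem concerns finite heaps and the executions in which the contracts are respected. We show that both choices matter. If one quantifies instead over the implementations that always respect their contracts, then no sound and relatively complete proof system exists, even for Boolean programs. Nor does one exist if contracts may mention infinite auxiliary arrays. Finally, unless $\mathrm{NP}=\mathrm{PSPACE}$, auxiliary variables and fields cannot replace the auxiliary objects used in our proofs.
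\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Background and motivation}

A basic test of a proof system in the style of \cite{Hoa69} is whether it derives every true correctness formula, given the valid assertions. Cook \cite{Coo78} proved such a \emph{relative completeness} theorem under the hypothesis that the assertion language is expressive. Clarke \cite{Cla79} then found a combination of ALGOL features for which no such theorem is possible.

For object-oriented programs, Apt, de Boer, Olderog and de Gouw \cite{ABOG} obtained relative completeness by a transformation to recursive programs. Their aim was a first-order assertion language that treats objects as abstractly as programs do. Two problems remain. First, their proof codes computations in arithmetic, and for this it assumes that the state contains infinite arrays that enumerate the objects and the data. Second, their programs are closed. They leave as a problem the extension to open programs, in which some classes are imported and specified only by contracts.

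An imported method can keep references, create objects, and call back into the program to any depth. There are two ways to read the statement that an open program is correct provided the imported methods meet their contracts:
\begin{itemize}
\item the \emph{monitored} reading: for every implementation, every execution in which no imported call breaks its contract is correct;
\item the \emph{uniform} reading: for every implementation that meets its contracts in all states, every execution is correct.
\end{itemize}
The first is the stronger guarantee. The second is the traditional meaning of a correctness formula under assumptions.

Our main result solves both problems for the monitored reading. For the uniform reading we prove a counterpart of Clarke's theorem.

\subsection{Related work}

A survey of completeness results is given in \cite{AO19}. Without expressiveness Hoare's system is incomplete \cite{Wan78}, and over Presburger arithmetic or the ordered field of reals no effective system is complete relative to the theory of the data \cite{BT82}. Complete systems for closed object-oriented programs appear in \cite{Ohe01,PB05,ABOG,EO15}. They use semantic assertions, quantification over sequences, or arithmetic. Completeness for closed programs is also known for the higher-order logic Iris; see \cite[Theorem 2.5]{ZGT26}.

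Auxiliary variables that record a history go back to \cite{Cli73,OG76}, and their use to simplify assertions to \cite{ABM79}. The closest predecessor of our completeness proof is \cite{GBAB13}. It proves completeness of first-order object-oriented assertion networks with auxiliary variables, over structures that contain Presburger arithmetic. The complete heap encoding of \cite{ERW25} likewise uses integer time stamps. We have no numbers, and must construct the order of time from pointers. The idea of defining a linear order from unary functions by splitting positions into digits is known in descriptive complexity \cite{GO04}. We need a version that a fixed sequence of assignments can maintain.

Completeness with respect to a procedure specification is studied, without callbacks or hidden state, in \cite{Old83,Kle99}. Sound methods for calls to unknown code are developed in \cite{SGD17,BEM21,DMEN25}. Most general environments, and the realization of a finite interaction by a program, are standard in full abstraction proofs \cite{JR05}. Interface synthesis \cite{ACMN05} uses the fact that a client which cannot see a hidden state must be safe for all its values. This fact also underlies our impossibility theorem. We are not aware of an earlier completeness or impossibility theorem for first-order Hoare logics of open programs with contracts and callbacks.

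\subsection{Technical contributions}

Our programs have recursive methods, object creation, dynamic binding and failures. Contracts are arbitrary first-order assertions, and may mention private state and the confinement of references. As in \cite{ABOG}, we study strong partial correctness, which includes the absence of failures. We prove the following.

\begin{enumerate}[(1)]
\item One proof system is sound and relatively complete for the monitored reading over every interpretation (Theorem~\ref{thm:main}). It is also complete for the uniform reading when a callee can check its own contract and callbacks cannot fail (Corollary~\ref{cor:uniform}).
\item In general the uniform reading has no sound and relatively complete proof system (Theorem~\ref{thm:clarke}). One imported method suffices, with the contract that it does not fail.
\item With the infinite auxiliary arrays of \cite{ABOG}, neither reading has such a system, even in the presence of full arithmetic (Theorem~\ref{thm:arrays}).
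\item Our proofs create one auxiliary object per computation step. If polynomially many in the size of the heap always sufficed, then $\mathrm{NP}=\mathrm{PSPACE}$ (Theorem~\ref{thm:np}).
\end{enumerate}

Completeness is relative to the assertions that hold in all states, and a state includes a finite heap. This is why (1) is consistent with \cite{BT82}.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} introduces a kernel language, and Section~\ref{sec:open} defines open programs and the two readings. In Section~\ref{sec:trans} we transform open programs to closed ones. Section~\ref{sec:proof} presents the proof system and Section~\ref{sec:complete} proves its completeness. The negative results are in Section~\ref{sec:limits}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A kernel language}

An \emph{interpretation} $I$ is any first-order structure with a finite signature that includes a constant $0$. The types are $\kw{data}$, which denotes the domain of $I$, $\kw{Boolean}$, and any number of \emph{object types}. An object type denotes a countably infinite set of objects together with $\nul$.

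There are \emph{program variables}, \emph{logical variables}, and instance variables, which we call \emph{fields}. All are typed and simple. Each object type has a Boolean field $\id{created}$, to which programs cannot assign. Expressions are built from variables and $\nul$ by the operations of $I$, Boolean operations, equality, conditional expressions and navigation $s.f$. \emph{Assertions} are built from Boolean expressions by connectives and by quantifiers over logical variables.

Atomic statements $A$ and statements $S$ are given by
\[
\begin{array}{l}
A ::= x:=t \mid s.f:=t \mid x:=\new \mid x:={?} \mid \assume B \mid \assert B,\\[1mm]
S ::= A \mid S_1;S_2 \mid S_1\ch S_2 \mid S^* \mid \block{x:=t;\ S} \mid P \mid [a,b]\,S.
\end{array}
\]
Here $x$ is a program variable, and $s,t,B$ contain no logical variables. Composition is associative. Procedures are declared by $P::S$ and may be mutually recursive. We define $\id{skip}$, conditionals and \textbf{while} loops from $\kw{assume}$, choice $\ch$ and iteration $^*$ in the usual way.

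A \emph{contract} is a pair $(a,b)$ of assertions, and we write $\bar z$ for its free logical variables. The \emph{filter} $[a,b]\,S$ will serve to define the monitored reading.

\subsection{Semantics}

A \emph{state} gives values to the variables and to the fields of all objects and of $\nul$, subject to three conditions.
\begin{enumerate}[(S1)]
\item Finitely many objects of each type are created, and $\nul$ is not created.
\item The fields of $\nul$ and of uncreated objects hold the defaults $0$, $\F$, $\nul$.
\item Program variables and fields hold no uncreated object.
\end{enumerate}
Logical variables range over their whole type. An assertion is \emph{valid} if it holds in every state.

The set $\MS{S}(\sigma)$ of \emph{outcomes} of $S$ from $\sigma$ consists of states and possibly $\fail$. It has the usual inductive definition, and we call a derivation of an outcome an \emph{execution}. We fix the following details.
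\begin{itemize}
\item $s.f:=t$ has no effect if $s$ is $\nul$. Null checks are written explicitly.
\item $x:=\new$ chooses any uncreated object, marks it created and assigns it to $x$. The statement $x:={?}$ assigns any value allowed by (S3).
\item If $B$ is false, then $\assume B$ has no outcome and $\assert B$ fails.
\item A block restores the old value of $x$ on exit.
\item The outcomes of $[a,b]\,S$ are those $\tau\in\MS{S}(\sigma)$ for which $(\sigma,\tau)$ \emph{respects} $(a,b)$. This means that, for all values $\bar d$,
\[
\sigma[\bar z:=\bar d]\models a \quad\text{implies}\quad \tau\neq\fail \text{ and } \tau[\bar z:=\bar d]\models b.
\]
\end{itemize}
A failure propagates through every construct except a filter. No statement changes a logical variable or depends on its value.

Correctness formulas have two \emph{modes}. The partial correctness formula $\HT{p}{S}{q}$ is true if every outcome other than $\fail$ from a state satisfying $p$ satisfies $q$. The strong formula $\ST{p}{S}{q}$ additionally excludes the outcome $\fail$.

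\subsection{Methods and classes}

We use the transformations of \cite{ABOG} as abbreviations. An instance variable $f$ stands for $\kw{this}.f$. A method $m$ with formal parameters $\bar u$ is a procedure, and $s.m(\bar t)$ stands for
\[
\assert s\neq\nul;\ \block{\kw{this},\bar u:=s,\bar t;\ m},
\]
where the parallel declaration is expanded into nested blocks with temporary variables. Results are returned in variables. The class of an object is stored in Boolean fields, and dynamic binding is a conditional statement that tests them.

\section{Open programs}\label{sec:open}

\subsection{Syntax}

An \emph{open program} consists of:
\begin{itemize}
\item a main statement $S$ and a finite set $D$ of declarations, both without filters;
\item finitely many \emph{imported} procedures, which are not declared in $D$, and a map $\Gamma$ that gives a contract to each;
\item a set of \emph{exported} procedures, which are declared in $D$;
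\item a finite set of \emph{public} program variables, which carry arguments and results across the interface.
\end{itemize}
A \emph{specification} is a formula $\varphi\equiv\ST{p}{S}{q}$.

Each object type has a further Boolean field $\id{known}$, which records that the unknown code may hold a reference to the object. It may occur in $\Gamma$, $p$ and $q$, but not in $D$ or $S$. The \emph{vocabulary} is the finite set of types, program variables and fields of the open program and of $\varphi$, including $\id{created}$ and $\id{known}$.

An \emph{extension} $E$ declares the imported procedures and possibly further ones. It uses only the public variables and its \emph{own} variables and fields, which lie outside the vocabulary. It calls only its procedures and the exported ones. It contains no filter and no statement $x:={?}$, so it cannot forge references.

Unknown subclasses fit this scheme. The default branch of a dynamic dispatch copies the callee and the arguments to public variables and calls an imported procedure. Inherited methods are exported, and the new fields of a subclass are own fields of $E$.

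\subsection{Semantics}

Let $\id{reveal}$ be the sequence of assignments $x.\id{known}:=\T$ for the public variables $x$ of an object type. The closed program $D+E$ consists of $D$ and $E$, with the following bookkeeping added to $E$:
\begin{itemize}
\item $\id{reveal}$ is executed on entry to each imported procedure and after each call of an exported one;
\item $x.\id{known}:=\T$ is executed after each $x:=\new$.
\end{itemize}
The program $D[E]$ is obtained from $D+E$ by enclosing the body of each imported procedure in the filter for its contract. A state is \emph{admissible} if all objects held in own variables and fields of $E$ are known.

\begin{definition}[Correctness of Open Programs]
We write $\Gamma\models\varphi$ if, for every extension $E$, the formula $\varphi$ holds in $D[E]$ for all admissible initial states. This is the monitored reading.

An extension $E$ \emph{satisfies} $\Gamma$ if $\ST{a}{P}{b}$ holds in $D+E$ for all admissible initial states, whenever $\Gamma(P)=(a,b)$. We write $\Gamma\models_u\varphi$ if, for every such $E$, the formula $\varphi$ holds in $D+E$ for all admissible initial states. This is the uniform reading.
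\end{definition}

In both readings a failure during a callback is a failure of the imported call.

\begin{lemma}[Confinement]\label{lem:conf}
Consider an execution of $S$ or of an imported procedure, in $D+E$ or $D[E]$, from an admissible state. Count the bookkeeping as part of the step that it follows. Then all states of the execution are admissible. Moreover, while $E$ has control, all objects held in public variables or obtained as values of expressions of $E$ are known.
\end{lemma}

\begin{proof}
By induction on the number of steps. The field $\id{known}$ is never reset, and $D$ does not assign to own variables or fields of $E$. Control passes to $E$ only through $\id{reveal}$. An object denoted by an expression of $E$ is held in a public variable, an own variable or an own field, so it is known. Objects created by $E$ are marked at once. A block of $E$ restores a value that was already known, or $\nul$, on entry.
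\end{proof}

Let $\bar x$ be the public variables. A contract is \emph{checkable} if it has the form $(\bar z=\bar x\wedge B,\ b)$, where $B$ and $b$ are Boolean expressions without fields, over $\bar x$ and over $\bar x,\bar z$ respectively. We call $D$ \emph{defensive} if no exported procedure can fail in $D+E$ from an admissible state when $E$ contains no $\kw{assert}$ statement.

\begin{lemma}[Comparison]\label{lem:compare}
$\Gamma\models\varphi$ implies $\Gamma\models_u\varphi$. The converse holds if all contracts are checkable and $D$ is defensive.
\end{lemma}

\begin{proof}
Let $E$ satisfy $\Gamma$. By the Confinement Lemma all imported calls start in admissible states, so the filters of $D[E]$ remove no outcome. This proves the first claim.

For the converse, take an execution of $D[E]$ that violates $\varphi$. Form $E'$ by first replacing $\kw{assert}$ by $\kw{assume}$ throughout $E$, and then replacing the body $U$ of each imported procedure by
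\[
\begin{array}{l}
\assert(\id{busy}\vee B);\\
\block{\id{busy},\bar y:=\T,\bar x;\ U;\ \assume(B[\bar x:=\bar y]\to b[\bar z:=\bar y])},
\end{array}
\]
with fresh own variables $\id{busy},\bar y$. A call that satisfies $B$ passes the first statement. Inside the block no $\kw{assert}$ of $E'$ can fail, and hence no callback can fail. The final test enforces $b$. So $E'$ satisfies $\Gamma$.

Now repeat the given execution in $D+E'$, with $\id{busy}$ initially false. An outermost imported call that satisfies $B$ returns, because of its filter. It and all its nested calls respect their contracts, so it can be repeated. Thus either the whole execution is repeated, or $D+E'$ fails at the first outermost call that violates $B$. In both cases $\Gamma\not\models_u\varphi$.
\end{proof}

\begin{example}
The two readings differ in general. Import $P$ with the contract $(\T,\T)$, export $Q::\assert\neg\id{secret};\ \id{won}:=\T$, and let
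\[
S\equiv \id{secret}:=\F;\ \id{won}:=\F;\ P;\ \assert\neg\id{won}.
\]
Neither variable is public. The extension $P::Q$ refutes $\ST{\T}{S}{\T}$ in the monitored reading. But an extension that satisfies $\Gamma$ can never call $Q$, because it cannot exclude that $\id{secret}$ is true. So the formula holds in the uniform reading.
\end{example}

\section{Transformation to closed programs}\label{sec:trans}

\subsection{Transformation}

Let $Q_1,\ldots,Q_k$ be the exported procedures. Let $\id{Set}$ execute $x:={?}$ for each public variable $x$, followed by $\assume(x=\nul\vee x.\id{known})$ if $x$ has an object type. Let $\id{Make}$ be the choice, over the object types of the vocabulary, of
\[
\block{x:=\nul;\ x:=\new;\ x.\id{known}:=\T},
\]
where $x$ is a fresh variable that we add to the vocabulary. Put
\[
\begin{array}{l}
\id{Loop}\equiv\big(\id{Set}\ch\id{Make}\ch(Q_1;\id{reveal})\ch\cdots\ch(Q_k;\id{reveal})\big)^*,\\[1mm]
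\id{Env}\equiv\id{reveal};\ \id{Loop};\ (\id{skip}\ch\assert\F).
\end{array}
\]
The closed set of declarations $\Theta(D)$ consists of $D$ and of
\[
P::[a,b]\,\id{Env}\qquad\text{for each imported $P$ with }\Gamma(P)=(a,b).
\]

\subsection{Correctness proof}

\begin{theorem}[Correctness of $\Theta$]\label{thm:theta}
$\Gamma\models\varphi$ iff $\varphi$ is true for the declarations $\Theta(D)$.
\end{theorem}

\begin{proof}
Call the restriction of a state to the vocabulary and the logical variables its \emph{visible part}. The specification and the filters depend only on visible parts. So it suffices to match the executions of $\Theta(D)$ with those of the programs $D[E]$ from admissible states, preserving failure and the visible parts of the initial and final states.

Take an execution in $D[E]$. By induction on executions we show two claims simultaneously. Every execution of a statement of the open program is matched by that statement in $\Theta(D)$. Every non-failing execution of a statement of $E$ is matched by $\id{Loop}$.

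For the second claim, changes to own variables and fields are invisible. By the Confinement Lemma, every change to a public variable, including one at the entry or exit of a block, is matched by $\id{Set}$. A visible creation is matched by $\id{Make}$, followed if necessary by $\id{Set}$. A callback is matched by $Q_i;\id{reveal}$, by the first claim. For a call within $E$ the induction hypothesis applies, since $\id{reveal}$ then changes nothing and a filter only removes outcomes. The remaining cases follow because $\id{Loop}$ is reflexive and transitive. For the first claim only imported calls need attention. A returning call is matched by the second claim, and a failing call by the last statement of $\id{Env}$.

Conversely, take an execution in $\Theta(D)$ from $\sigma$. List in temporal order the \emph{moves} made by all activations of $\id{Env}$. A move is a $\id{reveal}$, a $\id{Set}$, a $\id{Make}$, a call of some $Q_i$, a return or a failure. We construct an extension that repeats this finite list. It has a counter $c$, represented by Boolean variables, and a variable $y_d$ for every value $d$ that is assigned, revealed or created in a move. Every imported procedure has the body
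\[
\block{\id{go}:=\T;\ \kw{while}\ \id{go}\ \kw{do}\ c:=c+1;\ \id{Move}\ \kw{od}}.
\]
Here $\id{Move}$ is a case distinction on $c$ that performs move number $c$ as follows:
\begin{itemize}
\item for $\id{reveal}$, it executes $y_o:=x$ for each public $x$ that holds an object $o$ at this point of the given execution;
\item for $\id{Set}$, it executes $x:=y_d$ for each public $x$ and its new value $d$;
\item for a $\id{Make}$ that creates $o$, it executes $y_o:=\new$;
\item for a call, a return or a failure, it executes $Q_i$, $\id{go}:=\F$ or $\assert\F$.
\end{itemize}
Initially $c=0$ and $y_d=d$, except that $y_o=\nul$ for the objects $o$ that are not known in $\sigma$. This state is admissible. An object assigned by $\id{Set}$ is known at that time. Hence it was known in $\sigma$, or was revealed or created by an earlier move, and so it is available in $y_o$. By induction on the moves, $D[E]$ can reproduce the given execution.
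\end{proof}

\section{Proof theory for open programs}\label{sec:proof}

\subsection{Axioms and rules}

Unless stated otherwise, each axiom and rule is available in both modes, with all its formulas in the same mode. The letters $y,z,w$ denote logical variables.

The substitution $[s.f:=t]$ treats aliasing by conditional expressions, as in \cite{ABOG}. It replaces $e.f$ by $\ITE{e'=s\wedge s\neq\nul}{t}{e'.f}$, where $e'\equiv e[s.f:=t]$. Let $\id{ok}(z)$ be $z=\nul\vee z.\id{created}$ for object types, and $\T$ otherwise.

\rl{AXIOMS 1}{ATOMIC STATEMENTS}
\[
\begin{array}{c}
\HT{q[x:=t]}{x:=t}{q}\qquad \HT{q[s.f:=t]}{s.f:=t}{q}\\[1mm]
\HT{\forall z:\id{ok}(z)\to q[x:=z]}{x:={?}}{q}\qquad \HT{B\to q}{\assume B}{q}\\[1mm]
\HT{\forall z:\neg\id{ok}(z)\to q[x:=z][z.\id{created}:=\T]}{x:=\new}{q}
\end{array}
\]
where $z$ is fresh. Further, $\HT{B\to q}{\assert B}{q}$ is an axiom in the partial mode, and $\ST{B\wedge q}{\assert B}{q}$ in the strong mode.

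\rl{RULES 2}{COMPOSITION, CHOICE, ITERATION}
\[
\frac{\HT{p}{S_1}{r},\ \HT{r}{S_2}{q}}{\HT{p}{S_1;S_2}{q}}\qquad
\frac{\HT{p}{S_1}{q},\ \HT{p}{S_2}{q}}{\HT{p}{S_1\ch S_2}{q}}\qquad
\frac{\HT{p}{S}{p}}{\HT{p}{S^*}{p}}
\]

\rl{RULE 3}{BLOCK}
\[
\frac{\HT{p\wedge y=x}{x:=t;\ S}{q[x:=y]}}{\HT{p}{\block{x:=t;\ S}}{q}}
\]
where $y$ is not free in $p$ or $q$.

\rl{AXIOM 4 and RULE 5}{CONTRACT, FILTER}
\[
\HT{a}{[a,b]\,S}{b}\qquad\qquad\frac{\HT{p}{S}{q}}{\HT{p}{[a,b]\,S}{q}}
\]

\rl{RULES 6}{ADAPTATION}

\noindent From $\HT{p}{S}{q}$ one may infer:
\begin{itemize}
\item $\HT{p'}{S}{q'}$, if $p'\to p$ and $q\to q'$ are valid (consequence);
\item $\HT{\exists z:p}{S}{q}$, if $z$ is not free in $q$ ($\exists$-introduction);
\item $\HT{p}{S}{\forall z:q}$, if $z$ is not free in $p$ ($\forall$-introduction);
\item $\HT{p[z:=w]}{S}{q[z:=w]}$ (substitution).
\end{itemize}
Given also $\HT{p'}{S}{q'}$, one may infer $\HT{p\vee p'}{S}{q\vee q'}$ (disjunction) and $\HT{p\wedge p'}{S}{q\wedge q'}$ (conjunction). For a strong conclusion of the conjunction rule, one strong premise suffices.

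\medskip
We write $\mathcal A\vdash\psi$ if $\psi$ is derivable by 1--6 from a finite set $\mathcal A$ of formulas about procedure calls. The set may contain formulas of both modes.

\rl{RULE 7}{RECURSION}

\noindent Infer $\psi$ from $\mathcal A\vdash\psi$, provided that for each $\HT{p}{P}{q}$ in $\mathcal A$, with $P::U$, we have $\mathcal A\vdash\HT{p}{U}{q}$ in the same mode.

\medskip
Types, program variables and fields are \emph{auxiliary} if they occur neither in a given closed program nor in its specification. An \emph{auxiliary statement} is built by composition and conditionals from assignments $x:=t$ and $s.f:=t$ with auxiliary $x$ and $f$, and from statements $x:=\new$ of an auxiliary type. Let $\id{empty}$ assert that no object of an auxiliary type in use is created.

\rl{RULE 8}{AUXILIARY VARIABLES}
\[
\frac{\ST{p\wedge\id{empty}}{S'}{q}\ \text{ for }D'}{\ST{p}{S}{q}\ \text{ for }D}
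\]
where $S'$ and $D'$ result from $S$ and $D$ by inserting auxiliary statements.

\medskip\noindent
PROOF SYSTEM $\id{OP}$: we write $\Gamma\vdash_{OP}\varphi$ if $\varphi$ is obtained for the declarations $\Theta(D)$ by an application of Rule 7 followed by an application of Rule 8.

\begin{example}
Let $x$ be a public object variable. Import $P$ with the contract $(\T,\T)$, and export $Q::\ITE{x=\id{key}}{\id{opened}:=\T}{\id{skip}}$. The assertion
\[
r\equiv \id{key}\neq\nul\wedge\neg\id{key}.\id{known}\wedge x\neq\id{key}\wedge\neg\id{opened}
\]
is preserved by $\id{reveal}$, $\id{Set}$, $\id{Make}$ and $Q$. The iteration and filter rules give $\HT{r}{[\T,\T]\,\id{Env}}{r}$, and conjunction with the contract axiom makes this formula strong. We obtain
\[
\Gamma\vdash_{OP}\ST{\neg\id{opened}}{\id{key}:=\new;\ P}{\neg\id{opened}}.
\]
So the invariant of $\id{Loop}$ plays the familiar role of an invariant for callbacks.
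\end{example}

\subsection{Soundness}

\begin{lemma}[Straight-Line Code]\label{lem:line}
A correctness formula about a sequence of atomic statements is derivable by the axioms and the composition and consequence rules iff it is true.
\end{lemma}

\begin{proof}
By induction on expressions and assertions, each substitution in Axioms~1 expresses the corresponding update of the state. So each axiom gives exactly the weakest precondition in its mode. Weakest preconditions compose.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
$\Gamma\vdash_{OP}\varphi$ implies $\Gamma\models\varphi$, and hence $\Gamma\models_u\varphi$.
\end{theorem}

\begin{proof}
Let $\mathcal M_n$ be the semantics in which calls nested deeper than $n$ have no outcome. All constructs, including filters, act on individual outcomes, so $\mathcal M$ is the union of the $\mathcal M_n$. The axioms and rules 1--6 are sound for every $\mathcal M_n$, directly from the definitions and the independence of statements from logical variables. In Rule 7 the assumptions hold for every $\mathcal M_n$, by induction on $n$. Hence $\psi$ is true.

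For Rule 8, take an execution of $S$ and change its initial state so that $\id{empty}$ holds. An auxiliary statement always has an outcome, never fails, and changes nothing on which the original program or its filters depend. So the execution lifts to $S'$, with the same outcome apart from the auxiliary part. Now apply Theorem~\ref{thm:theta} and the Comparison Lemma~\ref{lem:compare}.
\end{proof}

\section{Completeness}\label{sec:complete}

Throughout this section we assume $\Gamma\models\ST{p}{S}{q}$. By Theorem~\ref{thm:theta} this formula is true for $\Theta(D)$. We add auxiliary statements that record the computation in a list of objects, and show that the correctness of this record is a first-order property.

\subsection{Traces}

Give each occurrence $T$ of a statement in $S$ or $\Theta(D)$ two \emph{control points}, $\pin(T)$ and $\pout(T)$. A \emph{bracket} is a block, a filter or a call. Its \emph{inner statement} is the enclosed statement or the procedure body. The \emph{edges} are as follows.
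\[
\begin{array}{ll}
T\text{ atomic:} & \pin(T)\to\pout(T)\\
T\equiv T_1;T_2: & \pin(T)\to\pin(T_1),\ \ \pout(T_1)\to\pin(T_2),\ \ \pout(T_2)\to\pout(T)\\
T\equiv T_1\ch T_2: & \pin(T)\to\pin(T_i),\ \ \pout(T_i)\to\pout(T)\quad(i=1,2)\\
T\equiv U^*: & \pin(T)\to\pin(U),\ \ \pout(U)\to\pin(T),\ \ \pin(T)\to\pout(T)
\end{array}
\]
A bracket $T$ with inner statement $U$ has an \emph{opening} edge $\pin(T)\to\pin(U)$ and a \emph{closing} edge $\pout(U)\to\pout(T)$.

A \emph{trace} is a finite path from $\pin(S)$, with a state over the vocabulary at each position, that satisfies the following conditions.
\begin{itemize}
\item The first state satisfies $p$.
\item The edge of an atomic statement leads to an outcome of that statement other than $\fail$. The opening edge of a block performs its assignment $x:=t$.
\item The closing edge of $T$ is taken only if the latest \emph{pending}, that is, not yet closed, opening edge belongs to $T$. Let $\sigma$ be the state before that opening edge. For a block, the closing edge resets $x$ to $\sigma(x)$. For a filter, $\sigma$ and the present state must respect the contract.
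\item There are no other changes of the state.
\end{itemize}

\begin{lemma}[Traces]\label{lem:trace}
Let a trace end at the point $\ell$ in the state $\tau$.
\begin{enumerate}[(i)]
\item If $\ell=\pout(S)$, then $\tau\models q$.
\item Let $\ell=\pin(T)$ and let no filter be pending. If $T\equiv\assert B$, then $\tau\models B$. If $T\equiv[a,b]\,\id{Env}$, then $\tau\models\exists\bar z:a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of a trace between an entry to a statement and the matching exit is an execution of that statement. This follows by induction on its length: the edges split it into such parts for the components, as in the definition of $\mathcal M$. This gives (i).

In (ii), the statements that have been entered and not left form a chain from $S$ to $T$ in which no statement enclosing $T$ is a filter. A failure of $T$ from $\tau$ would propagate along this chain to a failure of $S$. So $T$ cannot fail from $\tau$. This proves the claim for $\kw{assert}$. For a filter, note that $\id{Env}$ can fail in every state, and that the filter keeps this outcome unless $\exists\bar z:a$ holds.
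\end{proof}

\subsection{An order on auxiliary objects}

A first-order assertion cannot describe the order of a plain linked list, or exclude detached cycles. Two more pointers per element overcome this.

We introduce an auxiliary type, whose created objects we call \emph{events}. It has fields $\id{next},\id{lo},\id{hi}$ and variables $\id{first},\id{last},\id{tmp}$, all of this type. Number the pairs $(i,j)$ with $i\le j$, starting from $0$, in the order
\[
(0,0),\ (0,1),\ (1,1),\ (0,2),\ (1,2),\ (2,2),\ (0,3),\ \ldots
\]
The pair $(i,j)$ with number $k$ satisfies $j\le k$. The events are \emph{in standard form} if they can be listed as $e_0,\ldots,e_n$ so that
\begin{itemize}
\item $\id{first}=e_0$, $\id{last}=e_n$, and $e_k.\id{next}=e_{k+1}$ for $k<n$;
\item $e_k.\id{lo}=e_i$ and $e_k.\id{hi}=e_j$, where $(i,j)$ is pair number $k$.
\end{itemize}
Each event is thus a numeral with two digits. It is also an entry in a table of the order on digits. Accordingly, define
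\[
\begin{array}{rcl}
u\sqsubseteq v&\equiv& v=\id{last}.\id{hi}\ \vee\ \exists e:(e.\id{created}\wedge e.\id{lo}=u\wedge e.\id{hi}=v),\\[1mm]
e\le e'&\equiv&(e.\id{hi}\neq e'.\id{hi}\wedge e.\id{hi}\sqsubseteq e'.\id{hi})\ \vee\ (e.\id{hi}=e'.\id{hi}\wedge e.\id{lo}\sqsubseteq e'.\id{lo}),\\[1mm]
L(e)&\equiv&\ITE{e.\id{lo}=e.\id{hi}}{\id{first}}{e.\id{lo}.\id{next}},\\[1mm]
H(e)&\equiv&\ITE{e.\id{lo}=e.\id{hi}}{e.\id{hi}.\id{next}}{e.\id{hi}}.
\end{array}
\]
Let $\id{Ord}$ be the first-order assertion stating the following.
\begin{enumerate}[(O1)]
\item The relation $\le$ is a linear order on the events, with least element $\id{first}$ and greatest element $\id{last}$. The successor of each event $e\neq\id{last}$ is $e.\id{next}$.
\item $\id{first}.\id{lo}=\id{first}.\id{hi}=\id{first}$, and each event $e\neq\id{last}$ satisfies $e.\id{next}.\id{lo}=L(e)$ and $e.\id{next}.\id{hi}=H(e)$.
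\end{enumerate}
Finally, put
\[
\begin{array}{ll}
\id{append}\equiv&\id{tmp}:=\new;\ \id{last}.\id{next}:=\id{tmp};\\
&\id{tmp}.\id{lo}:=L(\id{last});\ \id{tmp}.\id{hi}:=H(\id{last});\ \id{last}:=\id{tmp}.
\end{array}
\]

\begin{lemma}[Order]\label{lem:order}
A state satisfies $\id{Ord}$ iff its events are in standard form. In that case $e_k\le e_l$ iff $k\le l$. The statement $\id{append}$ preserves $\id{Ord}$ and adds one event at the end.
\end{lemma}

\begin{proof}
Assume $\id{Ord}$. There are finitely many events, so (O1) lists them as $e_0,\ldots,e_n$. The expressions $L$ and $H$ compute the next pair of the enumeration. Hence (O2) gives the standard form, by induction on $k$.

Conversely, assume the standard form and let $\id{last}.\id{hi}=e_h$. The fields $\id{lo}$ and $\id{hi}$ of all events lie in $\{e_0,\ldots,e_h\}$. We claim that, for $i,j\le h$,
\[
e_i\sqsubseteq e_j\quad\text{iff}\quad i\le j.
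\]
If $j=h$, both sides are true. If $j<h$, then all pairs with second component $j$ have been enumerated, and these are exactly the pairs $(i,j)$ with $i\le j$. So $\le$ compares pairs first by their second and then by their first component, which is the order of the enumeration. This gives (O1), and (O2) is immediate.

Finally, $\id{append}$ extends a standard form by the next pair. The link to the new event is set before $H(\id{last})$ is evaluated, which covers the case $n=0$.
\end{proof}

\subsection{Expressibility}

We use the following further auxiliary variables:
\begin{itemize}
\item $\id{pc}$, a tuple of Booleans that holds a control point;
\item $\id{top}$, which holds the event at which the latest pending bracket was opened;
\item $\id{inside}$, which tells whether a filter is pending;
\item $\id{tgt}_f$ and $\id{old}_f$, for each field $f$ of the vocabulary other than $\id{created}$. They hold the target and the overwritten value of an assignment to $f$.
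\end{itemize}
These variables and the program variables of the vocabulary are the \emph{recorded} variables. For each recorded $v$ the events have a field, also written $v$. Let $\id{save}$ be the sequence of all assignments $\id{last}.v:=v$. For a control point $\ell$ and a bracket $T$ with inner statement $U$, put
\[
\begin{array}{rcl}
\id{log}(\ell)&\equiv&\id{pc}:=\ell;\ \id{append};\ \id{save},\\
\id{open}_T&\equiv&\id{top}:=\id{last};\ \id{log}(\pin(U)),\\
\id{close}_T&\equiv&\id{inside}:=\id{top}.\id{inside};\ \id{top}:=\id{top}.\id{top};\ \id{log}(\pout(T)).
\end{array}
\]
If $T$ is a filter, then $\id{open}_T$ begins in addition with $\id{inside}:=\T$. The instrumented statement $\widehat T$ is defined by the following table.
\[
\begin{array}{l|l}
T&\widehat T\\ \hline
s.f:=t&\id{tgt}_f:=s;\ \id{old}_f:=s.f;\ T;\ \id{log}(\pout(T))\\
\text{other atomic}&T;\ \id{log}(\pout(T))\\
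T_1;T_2&\id{log}(\pin(T_1));\ \widehat T_1;\ \id{log}(\pin(T_2));\ \widehat T_2;\ \id{log}(\pout(T))\\
T_1\ch T_2&\Box_{i=1,2}\ \big(\id{log}(\pin(T_i));\ \widehat T_i;\ \id{log}(\pout(T))\big)\\
U^*&\big(\id{log}(\pin(U));\ \widehat U;\ \id{log}(\pin(T))\big)^*;\ \id{log}(\pout(T))\\
\text{block}&\block{x:=t;\ \id{open}_T;\ \widehat U};\ \id{close}_T\\
P&\id{open}_T;\ P;\ \id{close}_T\\
{[a,b]}\,U&\id{open}_T;\ [a,b]\,\widehat U;\ \id{close}_T
\end{array}
\]
Each declaration $P::U$ becomes $P::\widehat U$. The main statement becomes $\id{init};\widehat S$, where
\[
\begin{array}{ll}
\id{init}\equiv&\id{pc}:=\pin(S);\ \id{top}:=\nul;\ \id{inside}:=\F;\ \id{first}:=\new;\\
&\id{last}:=\id{first};\ \id{first}.\id{lo}:=\id{first};\ \id{first}.\id{hi}:=\id{first};\ \id{save}.
\end{array}
\]
Only auxiliary statements have been inserted. The table assigns to every edge a sequence of atomic statements that ends by logging the target of the edge. We call it the \emph{code} of the edge. For the opening edge of a block the code includes $x:=t$.

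Earlier states can be recovered by undoing later assignments. Let $\sigma\models\id{Ord}$ and let $e$ be an event. Define $\sigma@e$ as follows.
\begin{itemize}
\item A recorded variable $v$ has the value $e.v$. Logical variables keep their values.
\item Let $f$ be a field of the vocabulary other than $\id{created}$. Take the least $e'>e$ such that $e'.\id{tgt}_f=o$ and $e'.\id{pc}=\pout(T)$ for an assignment $T$ to $f$. The value of $o.f$ is $e'.\id{old}_f$. If there is no such $e'$, it is the value of $o.f$ in $\sigma$.
\item An object $o$ of a type in the vocabulary is created iff it is created in $\sigma$ and no $e'>e$ satisfies $e'.x=o$ and $e'.\id{pc}=\pout(T)$ with $T\equiv x:=\new$.
\end{itemize}

\begin{lemma}[Expressibility of the Past]\label{lem:past}
\leavevmode
\begin{enumerate}[(i)]
\item For every assertion $\theta$ over the vocabulary and the recorded variables there is an assertion $\theta@w$ which, when $\id{Ord}$ holds and $w$ is an event, says that $\theta$ holds in $\sigma@w$. It contains no recorded variable. First-order statements that compare $\sigma@e$ for several events $e$ are expressible in the same way.
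\item If $\sigma\models\id{Ord}$ and the code of an edge leads from $\sigma$ to a state $\tau$, then $\tau\models\id{Ord}$ and $\tau@e=\sigma@e$ for all events $e$ of $\sigma$. Moreover, $\tau@\id{last}$ agrees with $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\le$ is first-order, the clauses above give, for each field $f$, an assertion $F_f(w,o,u)$ saying that $o.f=u$ in $\sigma@w$. Eliminate the navigation expressions of $\theta$ from the inside out, replacing an atomic formula $\alpha(s.f)$ by $\exists u:F_f(w,s,u)\wedge\alpha(u)$. Replace each recorded variable $v$ by $w.v$.

(ii) By the Order Lemma, the code adds one greatest event $e'$. It changes no field $e.v$ of an old event. Suppose that it executes $s.f:=t$, where $s$ denotes $o$. Then $e'$ affects only the recovered values of $o.f$, and only for those $e$ for which this value was taken from $\sigma$ itself. For them it is now $e'.\id{old}_f$, which is the same value. Suppose that it executes an original statement $x:=\new$, creating $o$. Then $o$ is uncreated in every $\sigma@e$, and because of $e'$ also in $\tau@e$. Every other code leaves the fields of the vocabulary unchanged, and logs a point that triggers neither clause. The last claim holds because the code ends with $\id{save}$.
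\end{proof}

Let $\id{Step}(e,e')$ say that there is an edge from $e.\id{pc}$ to $e'.\id{pc}$ for which $\sigma@e$ and $\sigma@e'$ are related as in a trace, and for which the following hold.
\begin{itemize}
\item For an opening edge, $e'.\id{top}=e$. Further, $e'.\id{inside}$ holds iff $e.\id{inside}$ holds or the bracket is a filter.
\item For the closing edge of $T$, the value $c=e.\id{top}$ is an event with $c.\id{pc}=\pin(T)$, and $e'.\id{top}=c.\id{top}$ and $e'.\id{inside}=c.\id{inside}$. The state $\sigma@c$ serves as the state before the opening edge.
\item For any other edge, $e'.\id{top}=e.\id{top}$ and $e'.\id{inside}=e.\id{inside}$.
\end{itemize}
This is an assertion, by Lemma~\ref{lem:past}(i). Indeed, there are finitely many edges and the vocabulary is finite. Each atomic statement is a first-order relation between two states, and the condition for a filter is $\forall\bar z:(a@c\to b@e)$.

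Let $\id{Run}$ be the conjunction of the following assertions:
\begin{itemize}
\item $\id{Ord}$, and every $\sigma@e$, restricted to the vocabulary, satisfies (S2) and (S3);
\item $(p\wedge\id{pc}=\pin(S)\wedge\id{top}=\nul\wedge\neg\id{inside})@\id{first}$;
\item $\id{Step}(e,e.\id{next})$ for all events $e\neq\id{last}$;
\item $v=\id{last}.v$ for all recorded $v$.
\end{itemize}

\begin{lemma}[Record]\label{lem:record}
If $\sigma\models\id{Run}$, then some trace ends at $\id{pc}$ in the restriction of $\sigma$ to the vocabulary and the logical variables. It has a pending filter iff $\id{inside}$ holds.
\end{lemma}

\begin{proof}
List the events by the Order Lemma, and take the points $e_k.\id{pc}$ with the states $\sigma@e_k$. These inherit (S1) from $\sigma$. By induction on $k$, the first $k$ steps form a trace, the chain $e_k.\id{top},\ e_k.\id{top}.\id{top},\ldots$ lists the sources of its pending opening edges, latest first, and $e_k.\id{inside}$ tells whether one of them belongs to a filter. Each inductive step is one of the three clauses of $\id{Step}$. Finally, $\sigma@\id{last}$ agrees with $\sigma$.
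\end{proof}

The lemma applies to every state that satisfies $\id{Run}$, whether or not the instrumented program produced it. So we may use it in the consequence rule.

\subsection{Completeness proof}

Fix fresh logical variables $z,w$ of the event type, and for each block a fresh logical variable $y$ of the type of its local variable. Put
\[
\id{At}(\ell,z)\equiv\id{Run}\wedge\id{pc}=\ell\wedge\id{top}=z
\]
in the partial mode. In the strong mode $\id{At}(\ell,z)$ has the additional conjunct $\neg\id{inside}$. Further, put
\[
\id{Past}(\theta)\equiv\id{Ord}\wedge w.\id{created}\wedge\theta@w.
\]
For a bracket $T$ and a mode, let $k_T$ be $\id{Past}(\theta)$, where $\theta$ is the conjunction of $\id{pc}=\pin(T)$ and $\id{top}=z$, of $\neg\id{inside}$ in the strong mode, and of $x=y$ if $T$ is a block with local variable $x$. Let $K$ be the finite set of all these $k_T$ and of the assertions $\id{Past}(\neg a)$ for the contracts $(a,b)$.

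The set $\mathcal A$ of assumptions contains, for each declaration $P::U$ of $\Theta(D)$,
\[
\HT{\id{At}(\pin(U),z)}{P}{\id{At}(\pout(U),z)}
\]
in both modes, and the partial correctness formulas $\HT{k}{P}{k}$ for $k\in K$.

\begin{lemma}[Invariance of the Past]\label{lem:frame}
For every occurrence $T$ and every $k\in K$ we have $\mathcal A\vdash\HT{k}{\widehat T}{k}$ in the partial mode.
\end{lemma}

\begin{proof}
By induction on $T$. The code of each edge preserves $k$ by Lemma~\ref{lem:past}(ii), and this is derivable by Lemma~\ref{lem:line}. Calls are covered by $\mathcal A$. For the other constructs apply Rules 2, 3 and 5. In the block rule we take a fresh logical variable. The substitution then has no effect, since $k$ contains no recorded variable.
\end{proof}

\begin{lemma}[Completeness from $\mathcal A$]\label{lem:main}
For every occurrence $T$ and both modes,
\[
\mathcal A\vdash\HT{\id{At}(\pin(T),z)}{\widehat T}{\id{At}(\pout(T),z)}.
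\]
\end{lemma}

\begin{proof}
We use induction on $T$, for both modes simultaneously. By Lemma~\ref{lem:past}(ii), the code of an edge preserves everything that $\id{Run}$ says about old events, and its new event describes the resulting state. So to re-establish $\id{Run}$ we need only check $\id{Step}$ for the last two events.

Let $C$ be the code of an edge $\ell\to\ell'$ that neither opens nor closes a bracket. It performs exactly the step required by that edge. Hence
\[
\HT{\id{At}(\ell,z)}{C}{\id{At}(\ell',z)}
\]
is true in the partial mode. It is true in the strong mode as well: only $\assert B$ could fail, and then the precondition implies $B$, by Lemmas~\ref{lem:record} and~\ref{lem:trace}(ii). By Lemma~\ref{lem:line} these formulas are derivable. This settles atomic statements. With the induction hypothesis and Rules 2 it settles composition, choice and iteration, the last with the invariant $\id{At}(\pin(T),z)$.

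Now let $T$ be a bracket with inner statement $U$, and put
\[
r\equiv\id{At}(\pin(T),z)\wedge w=\id{last},\qquad r'\equiv\id{At}(\pout(T),z).
\]
It suffices to derive $\HT{r}{\widehat T}{r'}$, since $\exists$-introduction and consequence then remove $w$.

\smallskip\noindent\emph{Calls.} We compose the following three formulas:
\begin{gather}
\HT{r}{\id{open}_T}{\id{At}(\pin(U),w)\wedge k_T},\label{eq:open}\\
\HT{\id{At}(\pin(U),w)\wedge k_T}{P}{\id{At}(\pout(U),w)\wedge k_T},\label{eq:mid}\\
\HT{\id{At}(\pout(U),w)\wedge k_T}{\id{close}_T}{r'}.\label{eq:close}
\end{gather}
Formula \eqref{eq:open} is true, because $w$ describes the state before the opening edge and $\id{open}_T$ sets $\id{top}$ to $w$. In \eqref{eq:close} we have $\id{top}=w$ and $w.\id{pc}=\pin(T)$, so the closing edge satisfies $\id{Step}$. The code restores $\id{top}$ to $w.\id{top}=z$ and, in the strong mode, $\id{inside}$ to $\F$. So both formulas are derivable by Lemma~\ref{lem:line}. Formula \eqref{eq:mid} follows from $\mathcal A$ by the substitution $[z:=w]$ and conjunction with $\HT{k_T}{P}{k_T}$.

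\smallskip\noindent\emph{Blocks.} As for \eqref{eq:open}, we derive
\[
\HT{r\wedge y=x}{x:=t;\ \id{open}_T}{\id{At}(\pin(U),w)\wedge k_T}.
\]
Formula \eqref{eq:mid}, with $\widehat U$ in place of $P$, follows from the induction hypothesis and Lemma~\ref{lem:frame}. Let $r''$ be the weakest precondition of $\id{close}_T$ for $r'$ given by Axioms~1. It does not contain $y$. The implication
\[
\id{At}(\pout(U),w)\wedge k_T\ \to\ r''[x:=y]
\]
is valid. Indeed, $k_T$ gives $y=w.x$, so resetting $x$ to $y$ is the change that the closing edge requires, and this reset changes no $\sigma@e$. The consequence and block rules give the postcondition $r''$ for the block. Composition with $\id{close}_T$ finishes this case.

\smallskip\noindent\emph{Filters.} Let $X\equiv[a,b]\,\widehat U$. In this case $\id{At}(\pin(U),w)$ and $\id{At}(\pout(U),w)$ denote the assertions of the partial mode, while $k_T$ belongs to the mode under consideration. Put
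\[
\rho\equiv\id{Ord}\wedge w.\id{created}\wedge\forall\bar z:(a@w\leftrightarrow a),
\qquad
\beta\equiv\forall\bar z:(a@w\to b).
\]
Formula \eqref{eq:open} is true with $\rho$ added to its postcondition. Formula \eqref{eq:close} is true with $\beta$ added to its precondition, because $\beta$ is the condition for closing a filter.

The induction hypothesis, Lemma~\ref{lem:frame} and the filter rule give \eqref{eq:mid} for $X$ in the partial mode. They also give $\HT{\id{Past}(\neg a)}{X}{\id{Past}(\neg a)}$. Take the disjunction of the latter with the contract axiom $\HT{a}{X}{b}$. Since $\rho$ implies $\id{Past}(\neg a)\vee a$, the consequence rule yields $\HT{\rho}{X}{a@w\to b}$. By $\forall$-introduction we get $\HT{\rho}{X}{\beta}$, and by conjunction
\begin{equation}\label{eq:filter}
\HT{\id{At}(\pin(U),w)\wedge k_T\wedge\rho}{X}{\id{At}(\pout(U),w)\wedge k_T\wedge\beta}.
\end{equation}
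In the partial mode, composition now finishes the proof.

In the strong mode, $r$ implies $\exists\bar z:a$, by Lemmas~\ref{lem:record} and~\ref{lem:trace}(ii). So this assertion can also be added to the postcondition of \eqref{eq:open}. The contract axiom, consequence and $\exists$-introduction give $\ST{\exists\bar z:a}{X}{\T}$. Its conjunction with \eqref{eq:filter} is a strong formula, and we compose as before.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Completeness]\label{thm:main}
For every interpretation $I$, every open program and every specification $\varphi$,
\[
\Gamma\models\varphi\quad\text{iff}\quad\Gamma\vdash_{OP}\varphi.
\]
The derivation can be computed from the program, the contracts and $\varphi$, independently of $I$. Its auxiliary statements are sequences of assignments and object creations.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:sound}. For the other, Lemma~\ref{lem:line} gives
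\[
\ST{p\wedge\id{empty}}{\id{init}}{\exists z:\id{At}(\pin(S),z)}.
\]
By Lemmas~\ref{lem:record} and~\ref{lem:trace}(i), the assertion $\id{At}(\pout(S),z)\to q$ is valid. So Lemma~\ref{lem:main}, consequence, $\exists$-introduction and composition yield
\[
\mathcal A\vdash\ST{p\wedge\id{empty}}{\id{init};\ \widehat S}{q}.
\]
Lemmas~\ref{lem:frame} and~\ref{lem:main}, applied to the procedure bodies, supply the other premises of the recursion rule. Rule 8 then removes the auxiliary statements. Every formula of this derivation was defined syntactically. The interpretation enters only through the validity of the implications in the consequence rule.
\end{proof}

With the Comparison Lemma~\ref{lem:compare} we obtain the following.

\begin{corollary}[Completeness: Uniform Reading]\label{cor:uniform}
If all contracts are checkable and $D$ is defensive, then over every interpretation $\Gamma\models_u\varphi$ iff $\Gamma\vdash_{OP}\varphi$.
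\end{corollary}

\section{Limits of completeness}\label{sec:limits}

As in \cite{Cla79}, we call a proof system \emph{effective} if its derivable judgments are recursively enumerable relative to the set of valid assertions. This covers every system with finite, mechanically checkable proofs that may cite valid assertions.

\subsection{The uniform reading}

Let $x$ be the only public variable, of type $\kw{Boolean}$. Let $P$ be the only imported procedure, with the contract $(\T,\T)$. A \emph{reader} is a statement $R$ that receives bits by calling $P$ and then inspecting $x$. It may use private variables and procedures. It does not assign to $x$ and does not itself fail. Whether it next calls $P$, terminates or does neither depends only on the bits received so far. Let $\mathcal L(R)$ be the set of bit strings after which it terminates.

Given readers $R_0$ and $R_1$, take fresh Boolean variables $\id{secret},\id{used},\id{won}$. Consider the open program with the single exported procedure
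\[
\begin{array}{ll}
Q::&\assume\neg\id{used};\ \id{used}:=\T;\\
&\ITE{\id{secret}}{R_1;\ \assert\F}{R_0;\ \id{won}:=\T}
\end{array}
\]
and the main statement
\[
S\equiv\id{secret}:=\F;\ \id{used}:=\F;\ \id{won}:=\F;\ P;\ \assert\neg\id{won}.
\]

\begin{lemma}[Secret Bit]\label{lem:secret}
$\Gamma\models_u\ST{\T}{S}{\T}$ iff every string in $\mathcal L(R_0)$ has a prefix in $\mathcal L(R_1)$.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Suppose that $E$ satisfies $\Gamma$ and that $S$ fails from an admissible state. The call of $P$ does not fail, so it returns with $\id{won}$ true. Because of $\id{used}$, it has made exactly one callback. In this callback $R_0$ received some $u\in\mathcal L(R_0)$.

Start $P$ in the same state, but with $\id{secret}$ true. This state is admissible. The extension sees no private state, and the readers do not assign to $x$. So $E$ can repeat its steps, up to the choice of fresh objects, and it now supplies the bits of $u$ to $R_1$. After a prefix of $u$ the reader $R_1$ terminates and the call fails. This contradicts the contract.

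$(\Rightarrow)$ Let $u_1\ldots u_n\in\mathcal L(R_0)$ have no prefix in $\mathcal L(R_1)$. Let $E$ have a bounded counter $c$, represented by Booleans, and let $P$ act as follows. If $c=0$, it sets $c$ to $1$ and calls $Q$. If $1\le c\le n$, it sets $x$ to $u_c$, increments $c$ and returns. Otherwise it diverges.

From any initial state, $R_1$ can receive only a prefix of $u_1\ldots u_n$, so it never terminates. Thus $E$ satisfies $\Gamma$. But $S$ fails when started with $c=0$.
\end{proof}

\begin{theorem}[Impossibility: Uniform Reading]\label{thm:clarke}
In each of the following settings, no effective proof system is sound and complete for $\models_u$.
\begin{enumerate}[(i)]
\item Programs and assertions use only the type $\kw{Boolean}$.
\item Programs and assertions are those of Section~\ref{sec:prelim}, and $I$ is any interpretation with a decidable theory.
\end{enumerate}
This holds already for one imported procedure with the contract $(\T,\T)$, one exported procedure, and specifications $\ST{\T}{S}{\T}$.
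\end{theorem}

\begin{proof}
(i) Validity of assertions is decidable, so it suffices to show that $\models_u$ is not recursively enumerable. Let $\bar u=(u_1,\ldots,u_m)$ and $\bar v=(v_1,\ldots,v_m)$ be an instance of Post's correspondence problem. Put
\[
W_{\bar u}=\{\,i_1\ldots i_k\ \#\ (u_{i_1}\cdots u_{i_k})^{\mathrm{rev}}\ \$\mid k\ge1\,\},
\]
with all symbols coded by bit strings of a fixed length.

A recursive Boolean program $C_{\bar u}$ recognizes this language. On reading an index $i$, it stores $i$ in local variables and calls itself. After the return it compares the next symbols with $u_i^{\mathrm{rev}}$. The symbol $\#$ ends the descent. The program stops reading at the first unexpected symbol or at $\$$, and reports in a variable $\id{acc}$ whether it has read a word of $W_{\bar u}$. It initializes all its private variables. Take
\[
R_0\equiv C_{\bar u};\ \assume\id{acc},\qquad R_1\equiv C_{\bar v};\ \assume\neg\id{acc}.
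\]
Then $\mathcal L(R_0)=W_{\bar u}$, and a word of $W_{\bar u}$ has a prefix in $\mathcal L(R_1)$ iff it is not in $W_{\bar v}$. By the Secret Bit Lemma, the specification holds iff the instance has no solution. This property is not recursively enumerable.

(ii) The invalid assertions are recursively enumerable. To see this, fix the number of created objects. Up to isomorphism there are finitely many choices for the pointers and Booleans that an assertion mentions. Each object quantifier reduces to finitely many cases, because uncreated objects that no variable denotes are indistinguishable. The remaining condition on the data is a sentence of $I$. Hence the derivable judgments of an effective system form a $\Sigma^0_2$ set.

Given a counter machine $M$, let $R_0$ read a string $1^n0$ and terminate. Let $R_1$ read $1^n0$ and then simulate $M$ on input $n$, with freshly created linked lists as counters. By the Secret Bit Lemma, the specification holds iff $M$ halts on every input. This property is $\Pi^0_2$-complete, and so is not $\Sigma^0_2$.
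\end{proof}

In (i) every set of states over finitely many variables is definable. So Cook's expressiveness hypothesis holds, and closed programs have a complete proof system \cite{Gor75}. The obstruction arises only when the program is opened.

\subsection{Auxiliary arrays}

The assertions of \cite{ABOG} may contain free variables that denote infinite arrays. For closed programs this is a means to obtain completeness. For open programs it prevents completeness.

\begin{theorem}[Impossibility: Infinite Arrays]\label{thm:arrays}
Let $I$ be the natural numbers with $0,1,+,\times$. Let assertions and contracts contain free logical variables that range over arbitrary arrays $\mathbb N\to\mathbb N$. Then no effective proof system is sound and complete for $\models$, and none is for $\models_u$.
\end{theorem}

\begin{proof}
We use standard facts on $\Pi^1_1$ sets \cite{Rog67}. They are effectively closed under conjunction, disjunction and number quantification. Each can be written, effectively, as $\{n\mid\theta(g,n)\text{ for all arrays }g\}$ with $\theta$ first-order. The set $O$ of valid assertions is $\Pi^1_1$, since first-order truth is $\Delta^1_1$ in the state.

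Let $\theta$ and $\theta'$ define in this way the sets $Y$ and $Y'$. Let $x$ be a public number variable, import $P$ with the contract $(\T,\theta(g,x))$, and consider
\[
\ST{\T}{P}{\theta'(g,x)}.
\]
An outcome respects the contract iff it is a state with $x\in Y$. Each $n\in Y$ is returned by the extension $P::x:=n$, which satisfies the contract. So in both readings the specification holds iff $Y\subseteq Y'$.

Given an oracle machine $M$, consider the codes of its halting computations on the empty input, with arbitrary answers to the queries. Let $Y$ consist of the codes in which every query answered ``yes'' belongs to $O$. Let $Y'$ consist of those in which some query answered ``no'' belongs to $O$. Both sets are $\Pi^1_1$, uniformly in $M$. The difference $Y\setminus Y'$ consists of the halting computations with correct answers. So $Y\subseteq Y'$ iff $M$ does not halt with oracle $O$. This property is not recursively enumerable relative to $O$.
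\end{proof}

\subsection{Auxiliary objects}

Finally, we show that auxiliary variables and fields are unlikely to suffice in Rule 8, even for closed programs that use no data.

\begin{theorem}[Necessity of Auxiliary Objects]\label{thm:np}
Let $I$ be finite. There is a true specification of a closed \textbf{while} program without object creation that has the following property. If it has a proof in $\id{OP}$ whose auxiliary statements create, in every terminating execution, at most polynomially many objects in the size of the initial heap, then $\mathrm{NP}=\mathrm{PSPACE}$.
\end{theorem}

\begin{proof}
By padding, there is a $\mathrm{PSPACE}$-complete language $Y$ decided by a deterministic Turing machine that never leaves its input. Let the program $M$ simulate this machine on the list that starts at a variable $\id{head}$. It first traverses the list, setting back pointers and copying the input bits to work fields. It diverges if the list is cyclic. Otherwise it leaves its answer in $\id{res}$. It changes neither $\id{head}$, the forward pointers nor the input bits, and its answer depends only on these. So
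\[
\ST{\T}{M;\ \id{ans}:=\id{res};\ M}{\id{ans}=\id{res}}
\]
is true. In a proof of it, write the instrumented program as $S_1;S_2$, where $S_1$ ends with $\id{ans}:=\id{res}$.

We claim that whenever a formula $\HT{p}{T_1;T_2}{q}$ without calls is derivable by 1--6, there is an assertion $r$ such that $\HT{p}{T_1}{r}$ and $\HT{r}{T_2}{q}$ are true in the partial mode. This follows by induction on the derivation. A composition at this position supplies $r$. For a composition at another position we use the premise that contains this position. The consequence rule keeps $r$. For the other adaptation rules we apply the same quantifier, substitution or connective to the assertions obtained from the premises.

Take such an $r$ for $S_1;S_2$. Given a word $u$, guess a state with polynomially many created objects in which the list holds $u$ and $\id{ans}$ is true. Accept if $r$ holds in it. A fixed assertion can be evaluated in polynomial time, since only boundedly many uncreated objects need to be considered.

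If $u\in Y$, then running $S_1$ on a heap that consists of the list produces such a state. Conversely, from any such state $S_2$ terminates with $\id{res}=\id{ans}=\T$, so $u\in Y$. Hence $Y\in\mathrm{NP}$.
\end{proof}

\section{Conclusion}

We gave a first-order proof system for open object-oriented programs that is sound and relatively complete over every interpretation of the data. Unknown code is eliminated by a transformation, and auxiliary objects take over the role of arithmetic. The theorem concerns the executions that respect the contracts, over finite heaps. It cannot be extended to the uniform reading in general, or to contracts with infinite auxiliary arrays.

As in other completeness proofs, the assertions we construct describe whole computations and are not meant for practical use. We did not treat termination or concurrency. Also, Theorem~\ref{thm:clarke} does not apply to finite heaps over full arithmetic. Whether the uniform reading has natural complete rules in that setting remains open.

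\begin{thebibliography}{99}

\bibitem{ACMN05} R. Alur, P. \v{C}ern\'y, P. Madhusudan, W. Nam. Synthesis of interface specifications for Java classes. In \emph{POPL}, 2005.

\bibitem{ABM79} K. R. Apt, J. A. Bergstra, L. G. L. T. Meertens. Recursive assertions are not enough -- or are they? \emph{Theoret. Comput. Sci.} 8, 1979.

\bibitem{ABOG} K. R. Apt, F. S. de Boer, E.-R. Olderog, S. de Gouw. Verification of object-oriented programs: a transformational approach. \emph{J. Comput. Syst. Sci.} 78, 2012. arXiv:1004.4656.

\bibitem{AO19} K. R. Apt, E.-R. Olderog. Fifty years of Hoare's logic. \emph{Formal Aspects Comput.} 31:751--807, 2019.

\bibitem{BT82} J. A. Bergstra, J. V. Tucker. Some natural structures which fail to possess a sound and decidable Hoare-like logic for their while-programs. \emph{Theoret. Comput. Sci.} 17, 1982.

\bibitem{BEM21} C. Br\"am, M. Eilers, P. M\"uller, R. Sierra, A. J. Summers. Rich specifications for Ethereum smart contract verification. arXiv:2104.10274, 2021.

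\bibitem{Cla79} E. M. Clarke. Programming language constructs for which it is impossible to obtain good Hoare axiom systems. \emph{J. ACM} 26:129--147, 1979.

\bibitem{Cli73} M. Clint. Program proving: coroutines. \emph{Acta Inform.} 2, 1973.

\bibitem{Coo78} S. A. Cook. Soundness and completeness of an axiom system for program verification. \emph{SIAM J. Comput.} 7:70--90, 1978.

\bibitem{DMEN25} S. Drossopoulou, J. Mackay, S. Eisenbach, J. Noble. Reasoning about external calls. arXiv:2506.06544, 2025.

\bibitem{EO15} B. Engelmann, E.-R. Olderog. A sound and complete Hoare logic for dynamically-typed, object-oriented programs. arXiv:1509.08605, 2015.

\bibitem{ERW25} Z. Esen, P. R\"ummer, T. Weber. Sound and complete invariant-based heap encodings. arXiv:2504.15844, 2025.

\bibitem{Gor75} G. A. Gorelick. A complete axiomatic system for proving assertions about recursive and non-recursive programs. Technical Report 75, University of Toronto, 1975.

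\bibitem{GBAB13} S. de Gouw, F. S. de Boer, W. Ahrendt, R. Bubel. Weak arithmetic completeness of object-oriented first-order assertion networks. In \emph{SOFSEM}, LNCS 7741, pages 207--219, 2013.

\bibitem{GO04} E. Grandjean, F. Olive. Graph properties checkable in linear time in the number of vertices. \emph{J. Comput. Syst. Sci.} 68, 2004.

\bibitem{Hoa69} C. A. R. Hoare. An axiomatic basis for computer programming. \emph{Commun. ACM} 12, 1969.

\bibitem{JR05} A. Jeffrey, J. Rathke. Java Jr.: fully abstract trace semantics for a core Java language. In \emph{ESOP}, 2005.

\bibitem{Kle99} T. Kleymann. Hoare logic and auxiliary variables. \emph{Formal Aspects Comput.} 11, 1999.

\bibitem{Ohe01} D. von Oheimb. Hoare logic for Java in Isabelle/HOL. \emph{Concurrency Computat. Pract. Exper.} 13, 2001.

\bibitem{Old83} E.-R. Olderog. On the notion of expressiveness and the rule of adaptation. \emph{Theoret. Comput. Sci.} 24, 1983.

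\bibitem{OG76} S. Owicki, D. Gries. An axiomatic proof technique for parallel programs I. \emph{Acta Inform.} 6, 1976.

\bibitem{PB05} C. Pierik, F. S. de Boer. A proof outline logic for object-oriented programming. \emph{Theoret. Comput. Sci.} 343, 2005.

\bibitem{Rog67} H. Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{SGD17} D. Swasey, D. Garg, D. Dreyer. Robust and compositional verification of object capability patterns. In \emph{OOPSLA}, 2017.

\bibitem{Wan78} M. Wand. A new incompleteness result for Hoare's system. \emph{J. ACM} 25, 1978.

\bibitem{ZGT26} Z. Zhang, S. O. Gregersen, J. Tassarotti. Completeness of logical atomicity for linearizability in concurrent separation logic. arXiv:2607.11435, 2026.

\end{thebibliography}

\end{document}
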